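\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\qq{\mathbb{Q}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\nn{\mathbb{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cD{\mathcal{D}}
\DeclareMathOperator{\m}{Char}
\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\FM}{FM}

\title[Cohomology jump loci of pluriclosed manifolds]{Torsion points on the cohomology jump loci of compact pluriclosed manifolds}
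\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Wang's theorem on torsion points of cohomology jump loci from K\"ahler metrics to pluriclosed metrics $\omega$ for which the class of $d^c\omega$ is rational. The cohomology is twisted by $d^c\omega$, and the local systems come, up to torsion, from the Albanese torus. A pluriclosed version of the Beauville--Catanese conjecture follows. For an arbitrary compact complex manifold and ordinary cohomology, the same loci are translates of subtori by characters with values in algebraic units. We show that every Galois invariant configuration of this kind occurs.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Wang \cite{w} says that the rank one cohomology jump loci of a compact K\"ahler manifold are finite unions of torsion translates of subtori. The purpose of this paper is to weaken the K\"ahler hypothesis, and to find out what remains true when it is dropped.

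We begin with some notation. Let $X$ be a connected compact complex manifold and let $\m(X)=\homo(H_1(X,\zz),\cc^*)$. We write $L_\rho$ for the local system with monodromy $\rho\in\m(X)$, and
$$\Sigma^i_k(X)=\{\rho\in\m(X)\mid \dim H^i(X,L_\rho)\geq k\}.$$
Complex tori are understood to be compact and connected. Whether or not $X$ is K\"ahler, there is a universal holomorphic map $a\colon X\to\alb(X)$ to a complex torus \cite[\S9]{u}. The image of $a^\star\colon\m(\alb(X))\to\m(X)$ is an algebraic torus of dimension $2\dim\alb(X)$, which we denote by $\m^a(X)$. If $b_1(X)=2\dim\alb(X)$, as in the K\"ahler case, the torsion translates of $\m^a(X)$ are the connected components of $\m(X)$.

\begin{defn}
A \textbf{linear subvariety} of $\m(X)$ is a translate of the image of $\m(\alb(X)/S)$, where $S\subset \alb(X)$ is a complex subtorus. It is \textbf{arithmetic} if it contains a torsion character. It is \textbf{integral} if it contains a character whose values are algebraic units.
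\end{defn}

The first two terms are those of \cite{sc,w}. The earlier results closest to ours are the following.
\begin{itemize}
\item For compact K\"ahler $X$, the components of $\Sigma^i_k(X)$ are linear, by Green--Lazarsfeld \cite{gl} and Arapura \cite{a}. Budur and Wang \cite{bw} proved the corresponding statement for quasi-compact K\"ahler manifolds.
\item The components are arithmetic if $X$ is projective (Simpson \cite{si}), if $X$ is compact K\"ahler and $i=1$ (Campana \cite{cam}), and if $X$ is compact K\"ahler and $i$ is arbitrary (Wang \cite[Theorem 1.3]{w}). Pareschi, Popa and Schnell \cite{pps} extended the last result to polarizable real Hodge modules with integral structure on complex tori.
\item Outside K\"ahler geometry, Kasuya \cite{k} studied the cohomology of flat line bundles on solvmanifolds, where isolated jump points of infinite order occur.
\end{itemize}

A Hermitian metric on $X$ with fundamental form $\omega$ is \textbf{pluriclosed} if $\partial\bar\partial\omega=0$. Such metrics exist on all compact complex surfaces \cite{g} and on compact Lie groups of even dimension, and they are inherited by products and submanifolds. The condition says that the real $3$-form
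$$H=d^c\omega=i(\bar\partial\omega-\partial\omega)$$
is closed. Cavalcanti \cite{cav} showed that the cohomology which carries a Hodge theory on such a manifold is that of the operator $d+H\wedge$. For any closed $3$-form $H$, let $b_H(\rho)$ be the dimension of the cohomology of $d+H\wedge$ on the space of all smooth forms with values in $L_\rho$, and put
$$\Sigma_k(X,H)=\{\rho\in\m(X)\mid b_H(\rho)\geq k\}.$$
Our main result concerns these loci.

\begin{theorem}\label{torsion}
Let $(X,\omega)$ be a compact pluriclosed manifold, let $H=d^c\omega$, and let $\eta\in\m(X)$ be a torsion character. For every $k\in\nn$ the following hold.
\begin{enumerate}
\item The set $\Sigma_k(X,H)\cap\eta\m^a(X)$ is a finite union of linear subvarieties. Each of them contains a unitary character whose values are algebraic units.
\item If $[H]\in H^3(X,\rr)$ is a real multiple of a rational class, these subvarieties are arithmetic.
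\end{enumerate}
\end{theorem}

If $\omega$ is K\"ahler, then $H=0$, and every component of $\Sigma^i_k(X)$ is a component of some $\Sigma_l(X,0)$ by Lemma \ref{sum}. So Theorem \ref{torsion} contains Wang's theorem. The hypothesis in (2) is the usual quantization condition: after rescaling $\omega$, the form $H$ is the curvature of a gerbe. The restriction to translates of $\m^a(X)$, which is no restriction in the K\"ahler case, is necessary in general (Remark \ref{inoue}).

There is also a statement for coherent cohomology. Since $\partial\omega$ is $\bar\partial$-closed of type $(2,1)$, the operator $\bar\partial+\partial\omega\wedge$ is a holomorphic structure on the smooth bundle $\bigoplus_p\Lambda^{p,0}T^*X$. Call the resulting holomorphic bundle $\Omega_\omega$. It is an iterated extension of the bundles $\Omega^p_X$, and it is their direct sum when $\omega$ is K\"ahler. Hence the next result extends the Beauville--Catanese conjecture, as proved in \cite[Corollary 1.4]{w}.

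\begin{cor}\label{pq}
Assume the hypotheses of Theorem \ref{torsion}(2), and let $F$ be a holomorphic line bundle of finite order on $X$. For all $q,k\in\nn$, the set
$$\{E\in\pic^0(\alb(X))\mid\dim H^q(X,\Omega_\omega\otimes F\otimes a^*E)\geq k\}$$
is a finite union of torsion translates of subtori.
\end{cor}

We turn to ordinary cohomology, with no assumption on $X$. Let $K$ be the kernel of $a_*\colon H_1(X,\zz)\to H_1(\alb(X),\zz)$. For a subtorus $S\subset\alb(X)$, let $K_S=a_*^{-1}H_1(S,\zz)$. We regard elements of the group ring of $H_1(X,\zz)$ as functions on $\m(X)$.

\begin{theorem}\label{general}
Let $X$ be any compact complex manifold, and let $Z$ be an irreducible component of $\Sigma^i_k(X)$. There is a subtorus $S\subset\alb(X)$ such that $Z$ is stable under the characters which are trivial on $K_S$, and every $\gamma\in K_S$, as a function on $Z$, is integral over $\zz[K]$.

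For every torsion character $\eta$, the set $\Sigma^i_k(X)\cap\eta\m^a(X)$ is a finite union of integral linear subvarieties. If $b_1(X)=2\dim\alb(X)$, the same is therefore true of $\Sigma^i_k(X)$.
\end{theorem}

As a consequence, the conclusion of Wang's theorem holds word for word under a purely cohomological hypothesis.

\begin{cor}\label{ddbar}
Let $X$ be a compact complex manifold. Suppose that
$$\ker\partial\cap\im\bar\partial=\ker\bar\partial\cap\im\partial=\im\partial\bar\partial$$
on forms with values in any unitary rank one local system. Then every $\Sigma^i_k(X)$ is a finite union of arithmetic subvarieties.
\end{cor}

Without such a hypothesis, the second part of Theorem \ref{general} cannot be improved. Note that $\Sigma^i_k(X)$ is always stable under $\aut(\cc)$.

\begin{theorem}\label{converse}
Let $T$ be a complex torus, and let $\Sigma\subset\m(T)$ be a finite union of integral linear subvarieties which is stable under $\aut(\cc)$. There exist a compact complex manifold $X$, with $\alb(X)=T$ and $\pi_1(X)=\pi_1(T)$, and an integer $k$ such that $\Sigma^3_k(X)=\Sigma$. One can choose $X$ K\"ahler if and only if the components of $\Sigma$ are arithmetic.
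\end{theorem}

Two questions are left open. We do not know whether the rationality of $[H]$ is needed in Theorem \ref{torsion}(2). Nor do we know whether the components of the untwisted loci $\Sigma^i_k(X)\cap\eta\m^a(X)$ are arithmetic for every pluriclosed $X$.

As in \cite{cam,pps}, torsion will come from Kronecker's theorem: an algebraic integer whose conjugates all have absolute value one is a root of unity. Hodge modules and the decomposition theorem, on which \cite{w,pps} rely, are not available here, so both of its hypotheses need other proofs. The condition on absolute values comes from a circle symmetry of $b_H$, proved in Section \ref{metric}. Integrality comes from the following statement about sheaves.

Let $D^b_c(T)$ be the category of bounded, analytically constructible complexes of $\cc$-modules on a complex torus $T$, and set
$$\Sigma^i_k(T,M)=\{\chi\in\m(T)\mid\dim H^i(T,M\otimes L_\chi)\geq k\}.$$
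Let $\cO\subset\cc$ be a principal ideal domain. We say that $M$ has an $\cO$-structure if $M\cong M_\cO\otimes_\cO\cc$ for a constructible complex of $\cO$-modules $M_\cO$. Let $\cD_\cO(T)\subset D^b_c(T)$ be the smallest full triangulated subcategory that contains these complexes and is closed under direct summands.

\begin{theorem}\label{sheaf}
For $M\in D^b_c(T)$, every irreducible component of $\Sigma^i_k(T,M)$ has the form
$$Z(S,\psi)=\{\chi\in\m(T)\mid \chi|_{H_1(S,\zz)}=\psi\}$$
for a subtorus $S\subset T$ and some $\psi\in\m(S)$. If $M\in\cD_\cO(T)$, the values of $\psi$ are integral over $\cO$.
\end{theorem}

On abelian varieties the first assertion is due to Schnell \cite{sc}. We prove the theorem in Sections \ref{perverse} and \ref{jump}, by showing that each component is accounted for by one simple constituent of a convolution power of $M$. The last section contains the proof of Theorem \ref{converse} and two examples.

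\section{Perverse sheaves on a complex torus}\label{perverse}

In this section $T$ is a complex torus. We recall some facts from \cite[Theorem 1.1 and \S2]{bss}. There is a triangulated functor $\FM$ from $D^b_c(T)$ to perfect complexes on $\m(T)$, given by cohomology with coefficients twisted by the universal rank one local system. The fibre of $\FM(M)$ at $\chi$ is $\mathbf R\Gamma(T,M\otimes L_\chi)$. Thus the sets $\Sigma^i_k(T,M)$ are Zariski closed, and the Euler characteristic $e(M)$ of $M\otimes L_\chi$ is independent of $\chi$. If $M$ is perverse, then $\FM(M)$ is concentrated in degree zero at the generic point. The support of $\FM(M)$ is
$$\Sigma(M)=\{\chi\in\m(T)\mid H^*(T,M\otimes L_\chi)\neq0\}.$$
By a \emph{constituent} of $M$ we mean a simple subquotient of one of its perverse cohomology sheaves.

Simple perverse sheaves on an abelian variety $A$ are described by a theorem of Weissauer \cite{we} and Schnell \cite[Corollary 5.2]{sc}: each of them is, up to a shift and a twist by a rank one local system, the pull-back of a simple perverse sheaf with positive Euler characteristic on a quotient of $A$ by an abelian subvariety. We carry this over to complex tori by the method of \cite{w}, see also \cite{pps}.

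\begin{prop}\label{simple}
Let $P$ be a simple perverse sheaf on $T$. There are a subtorus $S$ with quotient map $\pi\colon T\to T/S$, a character $\rho\in\m(T)$, and a simple perverse sheaf $Q$ on $T/S$ with $e(Q)>0$, such that
$$P\cong L_\rho\otimes\pi^*Q[\dim S].$$
\end{prop}

\begin{proof}
Let $Y$ be the support of $P$. By \cite[Proposition 2.3 and Lemma 2.2]{w}, there is a subtorus $S_1$ preserving $Y$ such that $Y/S_1$ lies in a translate of an abelian subvariety $A\subset T/S_1$, and has the same field of meromorphic functions as $Y$.

Every prime Weil divisor $D\subset Y$ is preserved by $S_1$. To see this, we apply the argument of \cite[Proposition 2.5]{w} to a smooth model. Let $W\to Y/S_1$ be a projective resolution. The $S_1$-bundle $Y\times_{Y/S_1}W\to W$ is an algebraic reduction of $Y$. If $D$ were not preserved, it would map onto $Y/S_1$, and its strict transform would cut out a nonzero effective divisor on a general fibre. Such a divisor on a torus has positive Iitaka dimension, by the theorem of the square. But the restriction of a divisor to a very general fibre of an algebraic reduction has Iitaka dimension at most zero \cite[\S12]{u}.

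Write $P=\IC_Y(V)$, with $V$ an irreducible local system on a Zariski open set $U\subset Y_{\rm reg}$. Local systems on a manifold extend across analytic sets of codimension two. So we may take $U$ to be the complement in $Y_{\rm reg}$ of finitely many prime divisors of $Y$, and then $S_1$ acts on $U$. Since $S_1$ is a connected group, the image of $\pi_1(S_1)$ in $\pi_1(U)$ is central. By Schur's lemma it acts on $V$ through a character, which we extend to $\rho_1\in\m(T)$. Now $V\otimes L_{\rho_1}^{-1}$ descends to $U/S_1$. Intermediate extension commutes with shifted smooth pull-back. Hence $P\otimes L_{\rho_1}^{-1}$ is the shifted pull-back of a simple perverse sheaf $P_1$ on $T/S_1$, supported on a translate of $A$.

Apply the theorem of Weissauer and Schnell to $P_1$. It gives an abelian subvariety $S_2\subset A$ and a character of $\pi_1(A)$, which extends to $\pi_1(T/S_1)$. We take for $S$ the preimage of $S_2$ in $T$.
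\end{proof}

The next lemma shows that constituents cannot cancel each other in $\FM(M)$. It serves as a substitute for the decomposition theorem.

\begin{lemma}\label{support}
For $P$ as in Proposition \ref{simple}, we have $\Sigma(P)=Z(S,\psi)$, where $\psi$ is the restriction of $\rho^{-1}$. For any $M\in D^b_c(T)$, the set $\Sigma(M)$ is the union of the sets $\Sigma(P)$ over the constituents $P$ of $M$.
\end{lemma}

\begin{proof}
Put $s=\dim S$, and choose a splitting $T\cong S\times T/S$ of real Lie groups. The transform of $\cc_S[s]$ on $\m(S)$ is a Koszul complex, quasi-isomorphic to the skyscraper sheaf at the trivial character placed in degree $s$. By the K\"unneth formula, $\FM(P)$ is the translate by $\rho^{-1}$ of the direct image of $\FM(Q)[-s]$ under $\m(T/S)\hookrightarrow\m(T)$. As $e(Q)\neq0$, its support is $Z(S,\psi)$. Moreover, at the generic point of this support, $\FM(P)$ is concentrated in degree $s$, which is half the codimension of $\Sigma(P)$.

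The inclusion $\Sigma(M)\subset\bigcup_P\Sigma(P)$ follows from long exact sequences. For the converse, let $Z$ be maximal among the sets $\Sigma(P)$, say of codimension $2s$. Let $\Phi(N)$ be the localization of $\FM(N)$ at the generic point of $Z$. For a constituent $P$ of $M$, the complex $\Phi(P)$ is zero if $\Sigma(P)\neq Z$. If $\Sigma(P)=Z$, it is nonzero and concentrated in degree $s$. Therefore each $\Phi({}^p\mathcal H^jM)$ is concentrated in degree $s$, and at least one of them is nonzero. The spectral sequence of the perverse filtration has a single nonzero row, and gives
$$H^{j+s}\Phi(M)\cong H^s\Phi({}^p\mathcal H^jM).$$
Hence $\Phi(M)\neq0$, that is, $Z\subset\Sigma(M)$.
\end{proof}

\begin{lemma}\label{integral}
Let $P$ be a constituent of an object of $\cD_\cO(T)$, and write $\Sigma(P)=Z(S,\psi)$. Then the values of $\psi$ are integral over $\cO$.
\end{lemma}

\begin{proof}
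Shifts, cones and direct summands create no new constituents. So $P$ is a constituent of some $M=M_\cO\otimes_\cO\cc$. Choose a Whitney stratification with connected strata adapted to $M_\cO$. Then $P=\IC(V)$ for a local system $V$ on a stratum $U$.

Let $U'$ be the set of nondegenerate conormal vectors to $U$. It is the complement of a proper analytic subset in a vector bundle over $U$, so $\pi_1(U')\to\pi_1(U)$ is onto. We use the standard properties of normal Morse data, see \cite[Part II, \S6.A]{gm} and \cite[\S10.3]{ks}. For a complex $N$ constructible with respect to the stratification, the Morse groups form local systems $\mu^j(N)$ of finitely generated modules on $U'$, and they commute with flat extension of scalars. Over $\cc$, with the usual shift of degrees, $\mu^0$ is exact on perverse sheaves, $\mu^j(N)=\mu^0({}^p\mathcal H^jN)$, and $\mu^0(P)$ is the pull-back of $V$.

It follows that the pull-back of $V$ is a subquotient of some $\mu^j(M_\cO)\otimes_\cO\cc$. So all monodromy eigenvalues of $V$ are integral over $\cO$. The monodromy group of $V$ does not depend on the smooth dense Zariski open subset of the support on which it is computed. By Proposition \ref{simple} we can choose this subset to be $S$-invariant. A loop $\gamma$ in an $S$-orbit then acts by the scalar $\psi(\gamma)^{-1}$, and the lemma follows.
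\end{proof}

\section{Convolution and cohomology jump loci}\label{jump}

In this section we prove Theorems \ref{sheaf} and \ref{general}. The following observation is standard, compare \cite[Section 5]{si} and \cite[Lemma 3.1]{w}.

\begin{lemma}\label{sum}
Let $f_1,\dots,f_r$ be Zariski upper semicontinuous $\nn$-valued functions on an algebraic variety or a compact analytic space. Let $Z$ be an irreducible component of $\{f_1\geq k\}$, and let $l$ be the generic value of $\sum f_j$ on $Z$. Then $Z$ is an irreducible component of $\{\sum f_j\geq l\}$.
\end{lemma}

\begin{proof}
On an irreducible set $Z'\supsetneq Z$, the generic value of each $f_j$ is at most its generic value on $Z$, and that of $f_1$ is strictly smaller.
\end{proof}

The convolution of two complexes on $T$ is the direct image of their external product under addition. Its compatibility with character twists is the basis of the work of Kr\"amer and Weissauer \cite{kw}. We use it to turn a jump locus into a support.

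\begin{proof}[Proof of Theorem \ref{sheaf}]
Write $V_\chi=H^*(T,M\otimes L_\chi)$, and let $m(\chi)$ and $n(\chi)$ be the dimensions of its even and odd parts. Let $Z$ be a component of $\Sigma^i_k(T,M)$, and let $m,n$ be the generic values of these functions on $Z$. By Lemma \ref{sum}, $Z$ is a component of
$$\Sigma'=\{\chi\mid m(\chi)+n(\chi)\geq m+n\}.$$
The difference $m(\chi)-n(\chi)=e(M)$ is constant. So the three conditions $\chi\in\Sigma'$, $m(\chi)\geq m$ and $n(\chi)\geq n$ are equivalent. If $mn=0$, then $Z=\m(T)$ and we take $S=0$. Assume that $r=mn>0$.

The symmetric group $\mathfrak S_r$ acts on the complex $M^{\boxtimes r}$ on $T^r$, and on its Godement resolution. The addition map $T^r\to T$ is invariant, so the convolution power $M^{*r}$ is represented by a complex of sheaves with an $\mathfrak S_r$-action. For a partition $\nu$ of $r$, let $N_\nu\in D^b_c(T)$ be its $\nu$-isotypic direct summand. The pull-back of $L_\chi$ to $T^r$ is $L_\chi^{\boxtimes r}$. The projection and K\"unneth formulas thus give an equivariant isomorphism
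$$H^*(T,M^{*r}\otimes L_\chi)\cong V_\chi^{\otimes r},$$
where $\mathfrak S_r$ acts on the right with Koszul signs. By the hook theorem of Berele and Regev \cite{br}, the $\nu$-isotypic part of $V_\chi^{\otimes r}$ is nonzero if and only if $\nu_{m(\chi)+1}\leq n(\chi)$.

Take for $\nu$ the rectangle with $m$ rows of length $n$. The last condition then reads: $m(\chi)\geq m$ or $n(\chi)\geq n$. Hence
$$\Sigma'=\Sigma(N_\nu).$$
By Lemma \ref{support}, $Z=\Sigma(P)=Z(S,\psi)$ for a constituent $P$ of $N_\nu$.

Convolution is triangulated in each variable and preserves $\cO$-structures, so it preserves $\cD_\cO(T)$. If $M\in\cD_\cO(T)$, then $N_\nu\in\cD_\cO(T)$, and Lemma \ref{integral} finishes the proof.
\end{proof}

\begin{rmk}\label{extend}
Since $H_1(S,\zz)$ is a direct summand of $H_1(T,\zz)$, the set $Z(S,\psi)$ contains a character with the same image as $\psi$. Thus it is integral, or arithmetic, exactly when the values of $\psi$ are algebraic integers, or roots of unity. The group $H_1(S_1,\zz)+H_1(S_2,\zz)$ has finite index in $H_1(S_1+S_2,\zz)$. So the intersection of two integral linear subvarieties of $\m(T)$ is a finite disjoint union of integral linear subvarieties.
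\end{rmk}

\begin{proof}[Proof of Theorem \ref{general}]
Let $T=\alb(X)$. For $\eta\in\m(X)$ and $\chi\in\m(T)$, the projection formula gives
\begin{equation}\label{proj}
H^i(X,L_{\eta\cdot a^\star\chi})\cong H^i(T,\mathbf Ra_*L_\eta\otimes L_\chi).
\end{equation}
If $\eta$ is torsion, then $L_\eta$ is a direct summand of a local system with a $\zz$-structure, so $\mathbf Ra_*L_\eta\in\cD_\zz(T)$. The second paragraph of the theorem follows from Theorem \ref{sheaf} and Remark \ref{extend}.

For the first, note that $Z$ is defined over $\bar\qq$. Choose $\rho\in Z$ lying in no proper closed subset defined over $\bar\qq$, and let $R=\zz[\rho(K)]\subset\cc$. The group $H_1(X,\zz)/K$ is free. Let $\eta$ be equal to $\rho$ on $K$ and trivial on a complement of $K$. Then $\eta$ has values in $R$, and $\rho=\eta\cdot a^\star\chi$ for some $\chi\in\m(T)$. By \eqref{proj}, $\chi$ lies in a component $Z(S,\psi)$ of $\Sigma^i_k(T,\mathbf Ra_*L_\eta)$.

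The normalization $R'$ of $R$ is a finitely generated normal domain, so it is the intersection of its localizations $\cO$ at primes of height one. These are discrete valuation rings, and $\mathbf Ra_*L_\eta$ has an $\cO$-structure for each of them. By Theorem \ref{sheaf}, the minimal polynomial of a value of $\psi$ over the fraction field of $R$ has coefficients in every $\cO$, hence in $R'$. Therefore, for $\gamma\in K_S$, the number $\rho(\gamma)=\eta(\gamma)\psi(a_*\gamma)$ is integral over $R$. In other words, $\gamma$ satisfies at the point $\rho$ a monic equation with coefficients in $\zz[K]$. By the choice of $\rho$, this equation holds on all of $Z$.

The group $G$ of characters trivial on $K_S$ is the image of $\m(T/S)$. It is connected, and $\rho G\subset\Sigma^i_k(X)$ by \eqref{proj}. As $\rho$ lies on no other component, $\rho G\subset Z$. The set $\{z\in Z\mid zG\subset Z\}$ is closed, is defined over $\bar\qq$, and contains $\rho$. So it equals $Z$.
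\end{proof}

\section{Pluriclosed metrics}\label{metric}

We now prove Theorem \ref{torsion} and the two corollaries. Throughout, $T=\alb(X)$ and $n=\dim X$. A differential form also denotes the operator of left multiplication by it. For a closed $3$-form $H$, a torsion character $\eta$ and a fixed $k$, we put
$$\Sigma_\eta=\{\chi\in\m(T)\mid b_H(\eta\cdot a^\star\chi)\geq k\}.$$
The first two lemmas hold on any compact complex manifold.

\begin{lemma}\label{twisted}
For every closed $3$-form $H$, the set $\Sigma_\eta$ is a finite union of integral linear subvarieties.
\end{lemma}

\begin{proof}
Let $u$ be a variable of degree $-2$, and let $\mathcal A^\bullet(L_\eta)$ be the sheaf of smooth forms with values in $L_\eta$. For $r\geq1$, consider the bounded complex of fine sheaves
$$\mathcal E_r=\bigl(\mathcal A^\bullet(L_\eta)[u]/u^r,\ d+uH\bigr).$$
Its filtration by powers of $u$ has graded pieces quasi-isomorphic to shifts of $L_\eta$. Thus $M_r=\mathbf Ra_*\mathcal E_r$ lies in $\cD_\zz(T)$. Let $h_r(\chi)=\dim H^*(T,M_r\otimes L_\chi)$.

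\begin{claim}
We have $b_H(\eta\cdot a^\star\chi)=h_{n+1}(\chi)-h_n(\chi)$.
\end{claim}

Indeed, put $\rho=\eta\cdot a^\star\chi$ and $C=(A^\bullet(X,L_\rho)[u],d+uH)$. Then $h_r(\chi)$ and $b_H(\rho)$ are the dimensions of the cohomology of $C/u^r$ and of $C/(u-1)$. Choose a deformation retraction of the de Rham complex onto its cohomology. Its homotopy composed with $H$ raises the degree of forms by two, so it is nilpotent. By the homological perturbation lemma, $C$ is homotopy equivalent over $\cc[u]$ to the graded module $H^*(X,L_\rho)[u]$ with some differential of degree one. By the graded Smith normal form, the latter is a direct sum of $b$ shifted copies of $\cc[u]$ with zero differential, and of pieces with basis $x,y$ and differential $x\mapsto u^jy$. In such a piece $2j+1=\deg y-\deg x\leq2n$, so $j<n$. It is acyclic modulo $u-1$, and has cohomology of dimension $2j$ modulo $u^r$ for every $r\geq n$. Hence both sides of the claim equal $b$.

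Let $\mathcal F$ be the smallest collection which contains $\m(T)$ and the components of all the jump loci of $M_n$ and $M_{n+1}$, and which is closed under taking components of intersections. By Theorem \ref{sheaf} and Remark \ref{extend}, it is a finite collection of integral linear subvarieties, and each $\chi$ lies in a smallest member $Z_\chi$. By the claim, $b_H$ is constant on the dense open subset $\{\chi'\mid Z_{\chi'}=Z_\chi\}$ of $Z_\chi$.

Finally, $b_H(\eta\cdot a^\star\chi)$ is the dimension of the kernel of the elliptic operator $(d+H+\xi)+(d+H+\xi)^*$ on forms with values in $L_\eta$, where $\xi$ is the pull-back of a constant $1$-form on $T$ that depends locally continuously on $\chi$. So $\Sigma_\eta$ is closed in the classical topology. It is therefore the union of the $Z_\chi$ with $\chi\in\Sigma_\eta$.
\end{proof}

\begin{lemma}\label{galois}
If $[H]$ is a multiple of a rational class, then $b_H(\sigma\rho)=b_H(\rho)$ for all $\rho\in\m(X)$ and $\sigma\in\aut(\cc)$.
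\end{lemma}

\begin{proof}
For $c\neq0$, multiplication by $c^{\lfloor j/2\rfloor}$ on $j$-forms conjugates $d+H$ to $d+cH$. So we may assume that $[H]$ is rational. Choose a smooth triangulation of $X$. The complexes of smooth forms and of piecewise polynomial forms with values in $L_\rho$ both embed quasi-isomorphically in that of piecewise smooth forms \cite[\S7]{su}. In particular $H=H_0+d\beta$, where $H_0$ is a closed piecewise polynomial form with rational coefficients and $\beta$ is piecewise smooth.

Filtering by degree, we see that the two embeddings remain quasi-isomorphisms for the differentials $d+H$ and $d+H_0$ respectively. On piecewise smooth forms these differentials are conjugate by $e^\beta$. Hence $b_H(\rho)$ is computed by $d+H_0$ on piecewise polynomial forms with values in $L_\rho$. Applying $\sigma$ to coefficients gives a semilinear isomorphism from this complex to the one for $\sigma\rho$.
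\end{proof}

From now on $\omega$ is pluriclosed and $H=d^c\omega$. Fix a unitary rank one local system $L$. All operators act on forms with values in $L$. The identities between them are local, so they can be checked in a flat unitary frame, where complex conjugation makes sense. Put
$$\lambda=\partial\omega,\qquad\Lambda=\omega^*,\qquad\tau=[\Lambda,\lambda],\qquad d_H=d+H=(\partial-i\lambda)+(\bar\partial+i\bar\lambda).$$
We use the Hermitian commutation relations \cite[Chapter VI, \S6]{d}:
\begin{equation}\label{herm}
[\Lambda,\partial]=i(\bar\partial^*+\bar\tau^*),\qquad[\omega,\tau]=3\lambda,\qquad[\Lambda,\tau]=-2i\bar\tau^*.
\end{equation}
Taking the commutator of the first relation with a function shows that $[\Lambda,\theta]=-i\bar\theta^*$ for every $(1,0)$-form $\theta$.

Let $I$ be the bundle endomorphism given on $(p,q)$-forms by
$$I=i(p-q)+\omega-\Lambda.$$
Up to conventions, its eigenspaces give the grading introduced by Cavalcanti \cite{cav}. It is real and skew-adjoint, so $[I,\cdot\,]$ commutes with conjugation and with taking adjoints. From \eqref{herm} we obtain
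\begin{equation}\label{comm}
\begin{aligned}
[I,\partial]&=i\partial-\lambda-i\bar\partial^*-i\bar\tau^*,&\qquad[I,\lambda]&=i\lambda-\tau,\\
[I,\tau]&=i\tau+3\lambda+2i\bar\tau^*,&[I,\theta]&=i\theta+i\bar\theta^*.
\end{aligned}
\end{equation}

The following symmetry plays the role that the rescaling of Higgs fields plays for K\"ahler manifolds in \cite{a,si}.

\begin{prop}\label{circle}
Let $\theta$ be a closed holomorphic $1$-form on $X$. The dimension of the cohomology of $d_H+e^{it}\theta+e^{-it}\bar\theta$ on forms with values in $L$ is independent of $t\in\rr$.
\end{prop}

\begin{proof}
The first line of \eqref{comm} gives $[I,\partial-i\lambda]=i(\partial+\tau)-i(\bar\partial+\bar\tau)^*$. Adding the conjugate identity, we find
\begin{equation}\label{B}
B:=[I,d_H]=i(A+A^*),\qquad\text{where }A=\partial+\tau-\bar\partial-\bar\tau.
\end{equation}
Thus $B$ is skew-adjoint, and $D=d_H+d_H^*$ satisfies $[I,D]=B+B^*=0$.

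Put $c=\theta+\bar\theta^*$. The last relation in \eqref{comm} says that $[I,\theta]=ic$. Conjugating it and taking adjoints gives $[I,\bar\theta^*]=ic$. Hence $[I,c]=2ic$ and $[I,c^*]=-2ic^*$.

The operator $d_t=d_H+e^{it}\theta+e^{-it}\bar\theta$ differs from $d$ by a closed odd form, so $d_t^2=0$. By Hodge theory, its cohomology is isomorphic to the kernel of the elliptic operator
$$d_t+d_t^*=D+e^{it}c+e^{-it}c^*=e^{tI/2}\,(D+c+c^*)\,e^{-tI/2}.$$
These kernels are all isomorphic.
\end{proof}

For $\chi\in\m(T)$, let $\theta(\chi)$ be the unique holomorphic $1$-form on $T$ such that
$$\log|\chi(\gamma)|=-\int_\gamma\bigl(\theta(\chi)+\overline{\theta(\chi)}\bigr)\qquad\text{for all }\gamma\in H_1(T,\zz).$$

\begin{lemma}\label{unitary}
Let $\Sigma\subset\m(T)$ be a finite union of linear subvarieties. Suppose that every $\chi\in\Sigma$ is the initial point of a path $\chi_t$ in $\Sigma$ with $\theta(\chi_t)=e^{it}\theta(\chi)$. Then $\psi$ is unitary for every component $Z(S,\psi)$ of $\Sigma$.
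\end{lemma}

\begin{proof}
Choose $\chi\in Z(S,\psi)$ lying on no other component. Then $\chi_t\in Z(S,\psi)$ for small $t$. The restriction of $\theta(\chi_t)$ to the complex subtorus $S$ is determined by $|\psi|$, so it does not depend on $t$. It must therefore vanish, which means that $|\psi|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
By Lemma \ref{twisted}, the components of $\Sigma_\eta$ have the form $Z(S,\psi)$, where the values of $\psi$ are algebraic units. Let $\chi\in\Sigma_\eta$ and $\theta=a^*\theta(\chi)$, and let $L$ be the unitary local system with monodromy $\eta\cdot a^\star(\chi/|\chi|)$. The connection $d+e^{it}\theta+e^{-it}\bar\theta$ on $L$ has monodromy $\eta\cdot a^\star\chi_t$, where $\chi_t$ has the same unitary part as $\chi$ and $\theta(\chi_t)=e^{it}\theta(\chi)$. By Proposition \ref{circle}, $\chi_t\in\Sigma_\eta$ for all $t$. So each $\psi$ is unitary, by Lemma \ref{unitary}. The set $\Sigma_k(X,H)\cap\eta\m^a(X)$ is the image of $\Sigma_\eta$ under $\chi\mapsto\eta\cdot a^\star\chi$, and (1) follows from Remark \ref{extend}.

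Suppose that $[H]$ is a multiple of a rational class, and let $\sigma\in\aut(\cc)$. By Lemma \ref{galois}, $Z(S,\sigma\psi)$ is a component of $\Sigma_{\sigma\eta}$. Since $\sigma\eta$ is torsion, the first paragraph shows that $\sigma\psi$ is unitary. Thus the values of $\psi$ are algebraic integers all of whose conjugates have absolute value one. By Kronecker's theorem they are roots of unity, which proves (2).
\end{proof}

To pass to coherent cohomology we need Cavalcanti's Hodge theorem \cite{cav} with coefficients in $L$. We derive it from the identities above, in the form that we use.

\begin{lemma}\label{hodge}
For unitary $\rho$, we have $b_H(\rho)=\sum_q\dim H^q(X,\Omega_\omega\otimes_\cc L_\rho)$.
\end{lemma}

\begin{proof}
From \eqref{comm} and $\lambda-\bar\lambda=iH$ we get
$$[I,A]=i(d-d^*)+2iH+i(\tau+\bar\tau+\tau^*+\bar\tau^*).$$
Let $D'=d_H-d_H^*$. Together with \eqref{B}, this gives $[I,B]=-2D'$ and $[I,D']=2B$. So $\delta=\frac14(D'+iB)$ satisfies
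$$[I,\delta]=-2i\delta,\qquad d_H=\tfrac12D+\delta-\delta^*.$$
The operator $D^2=-D'^2=-4(\delta-\delta^*)^2$ commutes with $I$. Comparing eigencomponents for $[I,\cdot\,]$ shows that $\delta^2=0$ and $D^2=4(\delta\delta^*+\delta^*\delta)$. Hence the cohomology of $\delta$ is isomorphic to $\ker D$, and has dimension $b_H(\rho)$.

Let $g=e^{i\Lambda/2}e^{i\omega}$. Using $[\omega,\Lambda]=p+q-n$, one finds $e^{i\omega}Ie^{-i\omega}=i(n-2q)-\Lambda$, and then
$$gIg^{-1}=i(n-2q),\qquad g\,d_H\,g^{-1}=e^{i\Lambda/2}(d-2i\lambda)e^{-i\Lambda/2}.$$
So $g\delta g^{-1}$ is the component of the last operator that raises $q$ by one. As $\Lambda$ lowers $q$, this component is $\bar\partial-2i\lambda$. Rescaling $(p,q)$-forms by $(-2i)^{-\lfloor p/2\rfloor}$ turns it into $\bar\partial+\lambda$, the Dolbeault operator of $\Omega_\omega\otimes_\cc L_\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pq}]
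The bundle $F$ is associated with a torsion character $\eta$. Identify $\pic^0(T)$ with the group of unitary characters of $\pi_1(T)$. By Lemmas \ref{hodge} and \ref{sum}, each component of the set in question is a component of $\Sigma_\eta\cap\pic^0(T)$, for a suitable value of $k$ in the definition of $\Sigma_\eta$. We have shown that $\Sigma_\eta$ is a finite union of sets $Z(S,\psi)$ with $\psi$ torsion. Each of these meets $\pic^0(T)$ in a torsion translate of $\pic^0(T/S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ddbar}]
The hypothesis for the trivial local system gives a Hodge decomposition of $H^1(X,\cc)$, so $b_1(X)=2\dim T$. Thus it suffices to treat the sets $\Sigma=\Sigma^i_k(T,\mathbf Ra_*L_\eta)$ with $\eta$ torsion.

Let $L$ be unitary and let $\theta$ be a closed holomorphic $1$-form. We apply the usual formality argument to $(A^\bullet(X,L),d+\theta)$, which has the subcomplexes $\im\partial\subset\ker\partial$. By hypothesis $(\im\partial,\bar\partial)$ is acyclic. Filtering by holomorphic degree, so is $(\im\partial,\bar\partial+\theta)$. The quotient by $\ker\partial$ is isomorphic, via $\partial$, to a shift of this complex, so it is acyclic too. The hypothesis also shows that $\bar\partial$ acts as zero on $\ker\partial/\im\partial$. Hence the cohomology of $d+\theta$ is that of $(\ker\partial/\im\partial,\theta)$, which does not change when $\theta$ is replaced by $e^{it}\theta$.

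Every $\chi\in\Sigma$ is the product of a unitary character and $\exp(-2\int\theta(\chi))$. Replacing $\theta(\chi)$ by $e^{it}\theta(\chi)$ in this product gives a path as in Lemma \ref{unitary}. So $\psi$ is unitary for each component $Z(S,\psi)$ of $\Sigma$. The same applies to $\sigma\eta$ and $\sigma\psi$ for all $\sigma\in\aut(\cc)$. We conclude by Theorem \ref{sheaf} and Kronecker's theorem.
\end{proof}

\section{Compact complex manifolds with prescribed jump loci}

Wang \cite[Section 5]{w} produces linear subvarieties through the origin by blowing up subtori. To obtain translated ones, we blow up flat torus bundles of the kind considered by Nakamura \cite{n}.

\begin{proof}[Proof of Theorem \ref{converse}]
If $\Sigma$ is empty, take $X=T$ and $k$ large. Otherwise let $Z(S_j,\psi_j)$, $1\leq j\leq s$, be its components. The ring $R_j$ generated by the values of $\psi_j$ is an order in a number field. Extend $\psi_j$ to a character of $\pi_1(T)$ with the same image. Put $g=\dim T$ and $m=gs+1$, and fix an elliptic curve $E$. Then $\pi_1(T)$ acts through $\psi_j$ on the abelian variety $A_j=R_j^m\otimes_\zz E$.

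Let $W$ be the Kummer manifold of $A_1\times\dots\times A_s\times E$, obtained by blowing up the $2$-torsion points and dividing by $\pm1$. It is projective and simply connected \cite{sp}. Letting $\pi_1(T)$ act trivially on the last factor, we get an action on $W$. Choose $e\in E$ with $2e\neq0$. Then $x\mapsto(0,\dots,x,\dots,0,e)$ induces an equivariant embedding $A_j\hookrightarrow W$.

Let $\mathcal W\to T$ be the flat bundle with fibre $W$ and this monodromy. It contains the flat bundle $Y_j\to S_j$ with fibre $A_j$. Put $X_0=\mathcal W\times\mathbf P^1$, so that $\pi_1(X_0)=\pi_1(T)$. Choose an integer $r$ greater than $\dim H^3(X_0,L_\chi)$ for all $\chi$; these dimensions are bounded by the number of $3$-simplices in a triangulation. For each $j$ take $r$ copies $Y_j\times\{P\}$ of $Y_j$ in $X_0$, with all $rs$ points $P\in\mathbf P^1$ distinct. Let $X$ be the blow-up of $X_0$ along these disjoint submanifolds, which have codimension at least two. Then $\pi_1(X)=\pi_1(T)$. A holomorphic map from a simply connected compact manifold to a torus is constant, so $\alb(X)=T$. The blow-up formula gives
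\begin{equation}\label{blowup}
\dim H^3(X,L_\chi)=\dim H^3(X_0,L_\chi)+r\sum_j\dim H^1(Y_j,L_\chi).
\end{equation}

The bundle $Y_j\to S_j$ has a zero section. So its Leray spectral sequence yields
$$H^1(Y_j,L_\chi)\cong H^1(S_j,L_\chi)\oplus\homo_{\pi_1(S_j)}\bigl(H_1(A_j,\cc),\chi\bigr).$$
The first summand has dimension at most $2g$. The representation $H_1(A_j,\cc)$ is the sum of the Galois conjugates of $\psi_j$, each with multiplicity $2m$. Thus the second summand has dimension $2m$ if $\chi$ lies in a conjugate of $Z(S_j,\psi_j)$, and is zero otherwise. Since $\Sigma$ is stable under $\aut(\cc)$, it is the union of all these conjugates. So the right side of \eqref{blowup} is at least $2mr$ for $\chi\in\Sigma$, and is less than $r+2gsr<2mr$ for $\chi\notin\Sigma$. Therefore $\Sigma^3_{2mr}(X)=\Sigma$.

If all $\psi_j$ are torsion, then $\mathcal W$ is the quotient of the product of a torus and $W$ by a free action of a finite group. In this case $\mathcal W$ and $X$ are K\"ahler. The converse is Wang's theorem.
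\end{proof}

We end with two examples that delimit Theorem \ref{torsion}.

\begin{rmk}\label{nakamura}
On a general complex manifold, no choice of twisting form restores the conclusion of Theorem \ref{torsion}. Let $X$ be a flat bundle over an elliptic curve $T$ with fibre $E\times E$, where one generator of $\pi_1(T)$ acts by a matrix in $SL_2(\zz)$ with an eigenvalue $\alpha>1$, and the other acts trivially. Then $b_1(X)=2$ and $\alb(X)=T$. Only finitely many characters of $\pi_1(T)$ have nonzero cohomology on $X$. For $\chi=(\alpha,1)$, the group $H^3(X,L_\chi)$ has dimension $4$, while $H^0$ and $H^6$ vanish. In the spectral sequence from ordinary to twisted cohomology, the differentials have odd degree at least three. Hence $b_H(\chi)\geq4$ for every closed $3$-form $H$, and $\chi$ is an isolated point of $\Sigma_1(X,H)$ which is not unitary.

For suitable $T$, this Nakamura manifold satisfies the $\partial\bar\partial$-lemma \cite[Example 3.1]{ak}. So in Corollary \ref{ddbar} it is not enough to consider the trivial local system.
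\end{rmk}

\begin{rmk}\label{inoue}
Theorem \ref{torsion} does not extend to all of $\m(X)$. An Inoue surface of type $S_M$ \cite{i} is diffeomorphic to the mapping torus of a matrix $M\in SL_3(\zz)$ with one real eigenvalue $\alpha>1$ and two nonreal ones. It is pluriclosed, and $b_3=1$, so the rationality hypothesis holds. Here the identity component of $\m(X)$ is $\cc^*$, and only finitely many of its points have nonzero cohomology. One of the characters $\alpha^{\pm1}$ has nonzero cohomology exactly in degrees $1$ and $2$, and twisting cannot cancel it. This character is an isolated point of $\Sigma_1(X,H)$ of infinite order.
\end{rmk}

\end{document}
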